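\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{ex}{Example}
\theoremstyle{plain}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PHG}{\mathrm{PHG}}
\newcommand{\dir}{\mathrm{dir}}

\begin{document}
\title{Large arcs in projective Hjelmslev planes of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Honold, Kiermaier and Landjev \cite{HL2,HK2} constructed arcs, i.e. sets with no three collinear points, of the largest possible order of magnitude
in projective planes over finite chain rings of length two.
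We determine this order for every length: over any chain ring of length $k$ with residue field $\F_q$, the largest arc has $\Theta_k(q^k)$ points.
Moreover, it has at least $(q/(2e\log q))^k$ points, however large $k$ is.
The same bounds hold for the no-three-in-line problem on the torus $(\Z/p^k\Z)^2$.
\end{abstract}

\section{Introduction}
The maximal arc problem of finite geometry was posed for planes over rings by Honold and Landjev \cite{HL1}, in the following form.

\begin{dfn}
A \textit{finite chain ring} is a finite ring $R$ with $1 \neq 0$, not necessarily commutative, whose left ideals are totally ordered by inclusion.
If $J$ is its maximal ideal, then $R/J$ is a field $\F_q$, and the least $k$ with $J^k=0$ is the \textit{length} of $R$.
A row or column vector over $R$ is \textit{unimodular} if one of its entries is a unit.

The points of the \textit{projective Hjelmslev plane} $\PHG(2,R)$ are the submodules $vR \subset R^3$, where $v$ is a unimodular column.
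Its lines are the sets $\{vR \mid \mu v=0\}$, where $\mu$ is a unimodular row.
An \textit{arc} is a set of points which meets every line at most twice. The problem is to find $m_2(R)$, the maximal size of an arc.
\end{dfn}

The basic examples of chain rings are $\Z/p^k\Z$ and $\F_q[t]/(t^k)$, and in general $|R|=q^k$.
Counting the lines through a point shows that $m_2(R)=O(q^k)$.
For $k=1$ the ring is a field, and by Bose \cite{B}, $m_2(R)$ is $q+1$ for odd $q$ and $q+2$ for even $q$.
For $k=2$, Honold and Landjev \cite{HL2} found arcs of size $q^2+q+1$ over the Galois rings of characteristic $4$.
Honold and Kiermaier \cite{HK2}, in the work closest to ours, found arcs of size $q^2$ over the rings of prime characteristic,
and of size $(q+1)^2/4$ over the Galois rings of odd characteristic (see \cite{HKL} for more on length two).
These arcs lift to rings of length $k \geq 3$, but still have only about $q^2$ points there.
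Small rings have been studied by computer \cite{HK1,KK}, and we know of no earlier construction of order $q^k$ for any $k \geq 3$.

We show that the counting bound gives the right order of magnitude for every length, and for every chain ring of that length.
All logarithms are natural.

\begin{thm} \label{main}
Let $R$ be a finite chain ring of length $k$ with residue field $\F_q$. Then
\begin{equation} \label{eq-main}
\left(\max\left\{ \frac{q}{2k},\ \frac{q}{2e\log q} \right\}\right)^{k} \;\leq\; m_2(R) \;\leq\; q^k+q^{k-1}+1 .
\end{equation}
If $k$ divides $q-1$, then also $m_2(R) \geq \left(\frac{q-1}{k}\right)^k$.

In particular, $m_2(R)=\Theta_k(|R|)$ for each fixed $k$, and $m_2(R)=|R|^{1-o(1)}$ as $q \rightarrow \infty$, uniformly in $k$.
\end{thm}

The arcs are explicit, and they lie in the affine part $R^2$ of the plane. This has two consequences.
The first concerns the no-three-in-line problem on a torus \cite{K,FGPS,S},
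which asks for the maximal size $T(n)$ of a subset of $(\Z/n\Z)^2$ with at most two points in each coset of each cyclic subgroup.

\begin{cor} \label{torus}
Let $n=p^k$, where $p$ is a prime. Then
$$ \frac{n}{(\min\{2k,\ 2e\log p\})^k} \;\leq\; T(n) \;\leq\; 2n .$$
\end{cor}

The second concerns the problem of Motzkin and Schmidt.
Among any $n$ points in the real unit square, some three lie in a strip of width $O(1/n)$, and one asks how far this pigeonhole bound can be improved (see \cite{Be,MS}).
Over a non-archimedean local field with ring of integers $\mathcal{O}$, normalize the absolute value of a uniformizer to be $1/q$.
A \textit{strip of width $\delta$} is then a set $\{P \in \mathcal{O}^2 \mid |\lambda P-c| \leq \delta\}$, where $\lambda$ is a unimodular row and $c \in \mathcal{O}$.
The pigeonhole bound is again of order $1/n$, and it turns out that no fixed power of $n$ can be saved over all local fields.

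\begin{cor} \label{strip}
For every $\epsilon>0$ there is $q_0=q_0(\epsilon)$ with the following property.
If the residue field of $\mathcal{O}$ has $q \geq q_0$ elements, then for every $n \geq 3$ there are $n$ points in $\mathcal{O}^2$,
no three of which lie in a strip of width $q^{-1} n^{-1-\epsilon}$.
\end{cor}

The proof builds the arc one $J$-adic digit at a time, choosing each digit on a conic over $\F_q$.
Three points which separate from each other at the same digit are then not collinear.
The difficulty lies with triples in which two points are much closer to each other than to the third, since two close points lie on many common lines.
We use two operations to deal with these triples.

The first is substitution. All the lines through two given points have the same direction modulo $J$.
So the unbalanced triples do no harm if the chords at different digits have different directions.
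The directions of the chords of a hyperbola are governed by the group $\F_q^*$, and $L$ digits can share them out while keeping $q/2L$ points each.
This already proves the theorem for fixed $k$.

The second is squeezing. When $k$ is large compared to $q$, there are not enough directions to share.
However, multiplying the second coordinate by a generator of $J$ makes all the chords of an arc horizontal, at the cost of one digit.
The other directions can then be used again. Squeezing once every $\log q$ digits gives the bound which is uniform in $k$.

We do not determine the best constant in front of $q^k$. For the Galois rings of odd characteristic this is a known problem already when $k=2$ \cite[\S 5.2]{HKL}.
We do show that when $k$ divides $q-1$, the constant $k^{-k}$ is asymptotically optimal among the arcs whose reductions modulo all the powers of $J$ are arcs (Proposition \ref{hereditary}).

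\subsection{Organization of the paper}
Section \ref{conics} treats the residue field, where we find arcs with pairwise disjoint sets of directions.
Section \ref{rings} contains the linear algebra over chain rings that we need, and the upper bound.
The two operations are introduced in Section \ref{operations}, which ends with the proofs of the results stated above.

\section{Directions and conics} \label{conics}
We identify the directions of the affine plane $\F_q^2$ with their slopes, which form the set $\F_q \cup \{\infty\}$.
Thus $0$ is the horizontal direction and $\infty$ is the vertical one.
For $A \subset \F_q^2$, write $D(A)$ for the set of slopes of the vectors $Q-P$, where $P,Q \in A$ are distinct.

Conics are the classical source of arcs, and hyperbolas were used for the no-three-in-line problem in \cite{HJSW}.
We need only the familiar formula for their chords.

\begin{lem} \label{hyperbola}
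Let $c \in \F_q^*$ and $S \subset \F_q^*$. Then $A(c,S)=\{(a,-c/a) \mid a \in S\}$ is an arc of size $|S|$, and
$$D(A(c,S))=\left\{ \frac{c}{ab} \;\middle|\; a,b \in S,\ a \neq b \right\}.$$
\end{lem}

\begin{proof}
The chord joining the points with first coordinates $a \neq b$ has slope $\frac{c/a-c/b}{b-a}=\frac{c}{ab}$.
For fixed $a$ this is an injective function of $b$, so no three of the points are collinear.
\end{proof}

Taking $S$ to be a geometric progression, or a subgroup, we get the arcs that will serve as digits.

\begin{pro} \label{digits}
Let $L \geq 1$ be an integer and let $m=\lceil q/2L \rceil$.
There are arcs $A_1,\ldots,A_L \subset \F_q^2$, each of size $m$, such that $D(A_1),\ldots,D(A_L)$ are pairwise disjoint subsets of $\F_q^*$.
If $L$ divides $q-1$, the same holds with $m=(q-1)/L$.
\end{pro}

\begin{proof}
If $m=1$, let each $A_i$ be a single point. Assume $m \geq 2$, and let $g$ be a generator of $\F_q^*$.
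Since $m \leq q-1$, the set $S=\{g^{-s} \mid 0 \leq s<m\}$ has $m$ elements. Put
$$A_i=A\big(g^{(i-1)(2m-3)},S\big), \qquad i=1,\ldots,L.$$
A sum of two distinct integers from $\{0,\ldots,m-1\}$ lies between $1$ and $2m-3$. Hence, by Lemma \ref{hyperbola},
$$D(A_i) \subset \{ g^s \mid (i-1)(2m-3) < s \leq i(2m-3) \}.$$
From $m<\frac{q}{2L}+1$ we get $L(2m-3)<q-L \leq q-1$, so these sets are pairwise disjoint.

If $L$ divides $q-1$, let $H \leq \F_q^*$ be the subgroup of index $L$, and put $A_i=A(g^i,H)$.
Then $D(A_i) \subset g^iH$, and the cosets $gH,\ldots,g^LH$ are pairwise disjoint.
\end{proof}

\section{Chain rings and their planes} \label{rings}
From now on $R$ is a finite chain ring of length $k$, with maximal ideal $J$ and residue field $\F_q$. A bar denotes reduction modulo $J$.
We shall use the following standard facts (see \cite{CD}).

\begin{enumerate}
\item \label{ideals} \textbf{Ideals.} The units of $R$ are the elements outside $J$.
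There is $\pi \in J$, which we fix, such that $J^j=R\pi^j=\pi^jR$ for $0 \leq j \leq k$. Moreover, $|J^j|=q^{k-j}$.

\item \label{cancel} \textbf{Cancellation.} For $x \in R$ and $0 \leq j \leq k$, each of the equations $x\pi^j=0$ and $\pi^jx=0$ is equivalent to $x \in J^{k-j}$.
Indeed, multiplication by $\pi^j$ on either side maps $R$ onto $J^j$, so its kernel has $q^j$ elements, and this kernel contains $J^{k-j}$.

\item \label{quot} \textbf{Quotients.} For $1 \leq j \leq k$, the ring $R_j=R/J^j$ is a chain ring of length $j$ with residue field $\F_q$.
The image of $\pi$, also denoted by $\pi$, generates its maximal ideal. In particular $R_1=\F_q$ and $R_k=R$.
\end{enumerate}

We regard the elements of $R^2$ as columns, and embed $R^2$ in $\PHG(2,R)$ by $(x,y) \mapsto (1,x,y)R$.
If a line with row $(c,\alpha,\beta)$ contains a point of $R^2$, then $c=-\alpha x-\beta y$, so already $\lambda=(\alpha,\beta)$ is unimodular.
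Therefore $P_1,P_2,P_3 \in R^2$ are collinear if and only if
\begin{equation} \label{collinear}
\lambda P_1=\lambda P_2=\lambda P_3 \quad \mbox{for some unimodular row } \lambda=(\alpha,\beta).
\end{equation}

\subsection{Directions over a chain ring}
Let $0 \neq w \in R^2$, and let $j<k$ be maximal such that both entries of $w$ lie in $J^j$.
By property \ref{ideals} we can write $w=u\pi^j$ with $u$ unimodular.
By property \ref{cancel} the vector $u$ is determined modulo $J^{k-j}$, so $\bar{u} \in \F_q^2$ depends only on $w$.

\begin{dfn}
The \textit{direction} of $w$, denoted $\dir(w) \in \F_q \cup \{\infty\}$, is the slope of $\bar{u}$.
For $K \subset R^2$, let $D(K)$ be the set of directions of the vectors $Q-P$, where $P,Q \in K$ are distinct.
\end{dfn}

For $k=1$ this agrees with Section \ref{conics}. If the image of $w$ in $R_i^2$ is non-zero, then this image has the same direction as $w$.

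\begin{lem} \label{direction}
Let $w,w' \in R^2$ be non-zero, and write $w=u\pi^j$ as above.\\
1) There is a unimodular row $\lambda$ with $\lambda u=0$, and hence with $\lambda w=0$.\\
2) If $\lambda w=0$, then $\bar{\lambda}\bar{u}=0$.\\
3) If $\lambda w=\lambda w'=0$ for a unimodular row $\lambda$, then $\dir(w)=\dir(w')$.
\end{lem}

\begin{proof}
1) Let $u=(u_1,u_2)$. If $u_1$ is a unit take $\lambda=(-u_2u_1^{-1},1)$, and otherwise take $\lambda=(1,-u_1u_2^{-1})$.

2) We have $(\lambda u)\pi^j=0$ and $j<k$, so $\lambda u \in J^{k-j} \subset J$ by property \ref{cancel}.

3) The kernel of the non-zero linear form $\bar{\lambda}$ on $\F_q^2$ is a line through the origin. By 2), its slope equals both $\dir(w)$ and $\dir(w')$.
\end{proof}

For completeness we include the usual counting argument for the upper bound.

\begin{lem} \label{upper}
Every arc in $\PHG(2,R)$ has at most $q^k+q^{k-1}+1$ points.
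\end{lem}

\begin{proof}
The group $GL_3(R)$ permutes the lines and is transitive on the points, so we may assume that the arc contains $P=(1,0,0)R$.
The lines through $P$ are given by the rows $(0,\lambda)$ with $\lambda$ unimodular, and multiplying $\lambda$ on the left by a unit does not change the line.
So there are at most
$$\frac{q^{2k}-q^{2k-2}}{q^k-q^{k-1}}=q^k+q^{k-1}$$
of them. Any other point has the form $(z,w)R$ with $0 \neq w \in R^2$, and lies on one of these lines by Lemma \ref{direction} (1).
Each of the lines contains at most one point of the arc besides $P$.
\end{proof}

\section{Substitution and squeezing} \label{operations}
This section describes two ways of turning an arc in $R_{k-1}^2$ into an arc in $R^2$, where $k \geq 2$.
The first increases the number of points, and the second decreases the number of directions.
For each element $z$ of a quotient of $R$ we fix a lift $\tilde{z} \in R$, and we lift vectors entry by entry.

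\subsection{Substitution}
For $A \subset \F_q^2$ and $K \subset R_{k-1}^2$, place a small copy of $K$ at each point of $A$:
$$A * K=\{\tilde{a}+\tilde{P}\pi \mid a \in A,\ P \in K\} \subset R^2 .$$

\begin{lem} \label{substitution}
If $A$ and $K$ are arcs and $D(A) \cap D(K)=\emptyset$, then $A*K$ is an arc of size $|A| \cdot |K|$, and $D(A*K) \subset D(A) \cup D(K)$.
\end{lem}

\begin{proof}
Take two different pairs $(a,P)$ and $(b,Q)$ in $A \times K$, and let $w=(\tilde{b}-\tilde{a})+(\tilde{Q}-\tilde{P})\pi$ be the difference of the corresponding points.
If $a \neq b$, then $\bar{w}=b-a$, so $w \neq 0$ and $\dir(w) \in D(A)$.
If $a=b$, write $Q-P=u\pi^j$ in $R_{k-1}^2$, with $u$ unimodular and $j \leq k-2$.
Since $J^{k-1}\pi=0$ we get $w=\tilde{u}\pi^{j+1}$, so $w \neq 0$ and $\dir(w)=\dir(Q-P) \in D(K)$.
This proves the claims on the size and on the directions.

Now suppose that three distinct points $\tilde{a}_i+\tilde{P}_i\pi$, $i=1,2,3$, satisfy \eqref{collinear} with a unimodular row $\lambda$. There are three cases.

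If $a_1,a_2,a_3$ are distinct, reduction modulo $J$ shows that they are collinear. This is impossible, since $A$ is an arc.

If $a_1=a_2=a_3$, then $P_1,P_2,P_3$ are distinct, and $\lambda(\tilde{P}_i-\tilde{P}_1)\pi=0$ for $i=2,3$.
By property \ref{cancel}, $\lambda(\tilde{P}_i-\tilde{P}_1) \in J^{k-1}$. So $P_1,P_2,P_3$ are collinear in $R_{k-1}^2$, which is impossible, since $K$ is an arc.

In the remaining case we may assume that $a_1=a_2 \neq a_3$.
Then $\lambda$ annihilates a vector whose direction is in $D(K)$, and a vector whose direction is in $D(A)$.
By Lemma \ref{direction} (3) the two directions are equal, contrary to $D(A) \cap D(K)=\emptyset$.
\end{proof}

\begin{ex}
Let $R=\Z/p^k\Z$ with $p \equiv 1 \pmod{k}$, let $g$ be a primitive root modulo $p$, and write $[z] \in \{0,\ldots,p-1\}$ for the representative of $z \in \F_p$.
Repeated substitution shows that the points
$$\Big( \sum_{i=0}^{k-1} [a_i]\,p^i,\ \sum_{i=0}^{k-1} [-g^i/a_i]\,p^i \Big),$$
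where $a_0,\ldots,a_{k-1}$ run over the non-zero $k$-th powers in $\F_p$, form an arc of size $\left(\frac{p-1}{k}\right)^k$.
\end{ex}

Call $K \subset R^2$ a \textit{hereditary arc} if its image in $R_j^2$, as a set, is an arc for every $1 \leq j \leq k$.
If the arc $K$ in Lemma \ref{substitution} is hereditary, then so is $A*K$.
Indeed, the image of $A*K$ in $R_1^2$ is $A$. For $j \geq 2$ its image in $R_j^2$ is $A*K'$, where $K'$ is the image of $K$ in $R_{j-1}^2$, and $D(K') \subset D(K)$.
The next proposition shows how far such arcs can go.

\begin{pro} \label{hereditary}
A hereditary arc $K \subset R^2$ has at most $\left(1+\frac{q+1}{k}\right)^k$ points.
\end{pro}

\begin{proof}
Let $P \in K$. For $0 \leq j<k$, consider the classes modulo $J^{j+1}$ which meet $K$ and are contained in the class of $P$ modulo $J^j$, and let $b_j(P)$ be their number.
From each of them, except the one containing $P$, choose a point of $K$, and say that it has level $j$.
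Altogether we choose $\sum_j (b_j(P)-1)$ points.

We claim that the directions from $P$ to the chosen points are distinct.
Suppose that $Q \neq Q'$ have levels $j \geq i$ respectively, and that $\dir(Q-P)=\dir(Q'-P)$.
Write $Q-P=u\pi^j$ and $Q'-P=u'\pi^i$ with $u,u'$ unimodular. By Lemma \ref{direction} (1) there is a unimodular $\lambda$ with $\lambda u'=0$.
The vector $\bar{u}$ is a multiple of $\bar{u}'$, so $\lambda u \in J$ and $\lambda(Q-P) \in J^{j+1}$.
Thus the images of $P,Q,Q'$ in $R_{j+1}^2$ are collinear. They are also distinct, by the choice of $Q$ and $Q'$, and this contradiction proves the claim.

There are $q+1$ directions, so $\sum_j b_j(P) \leq q+1+k$. By the inequality of the means,
$$\prod_{j=0}^{k-1} b_j(P) \leq \left(1+\frac{q+1}{k}\right)^k .$$
Now choose a random point of $K$ by choosing successively its class modulo $J,J^2,\ldots,J^k$, each time uniformly among the available classes which meet $K$.
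The point $P$ is obtained with probability $\prod_j b_j(P)^{-1}$. These probabilities add up to $1$, and the bound on $|K|$ follows.
\end{proof}

\begin{rem}
For fixed $k$, and $q \rightarrow \infty$ with $q \equiv 1 \pmod{k}$, Propositions \ref{digits} and \ref{hereditary} and Lemma \ref{substitution}
show that the largest hereditary arc has $(k^{-k}+o(1))q^k$ points.
On the other hand, a hereditary arc never has more than $e^{q+1}$ points, whatever the length of the ring.
So substitution alone cannot give the second lower bound in \eqref{eq-main}.
\end{rem}

\subsection{Squeezing}
Define $\sigma : R_{k-1}^2 \rightarrow R^2$ by $\sigma(x,y)=(\tilde{x},\pi\tilde{y})$.
Here $\pi$ acts on the left, whereas in the substitution it acted on the right. This is what makes the arguments valid for non-commutative rings.

\begin{lem} \label{squeezing}
If $K \subset R_{k-1}^2$ is an arc and $\infty \notin D(K)$, then $\sigma(K)$ is an arc of size $|K|$, and $D(\sigma(K)) \subset \{0\}$.
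\end{lem}

\begin{proof}
Let $P=(x,y)$ and $Q=(x',y')$ be distinct points of $K$, and write $Q-P=(u_1,u_2)\pi^j$, with $(u_1,u_2)$ unimodular and $j \leq k-2$.
Since $\infty \notin D(K)$, the entry $u_1$ is a unit.
Hence $\tilde{x}'-\tilde{x}$ lies in $J^j$ but not in $J^{j+1}$, and so it equals $v\pi^j$ for a unit $v \in R$.
Since $\pi J^{k-1}=0$, we also have $\pi(\tilde{y}'-\tilde{y})=\pi\tilde{u}_2\pi^j$. Therefore
$$\sigma(Q)-\sigma(P)=(v,\pi\tilde{u}_2)\,\pi^j ,$$
which is a non-zero vector of direction $0$. This proves the claims on the size and on the directions.

Suppose that a unimodular row $\lambda=(\alpha,\beta)$ takes the same value at the images of three distinct points $P_i=(x_i,y_i) \in K$.
By Lemma \ref{direction} (2) we get $\bar{\alpha}=0$, so $\beta$ is a unit.
Multiplying $\lambda$ on the left by $\beta^{-1}$, we may assume that $\beta=1$.
Since $J=\pi R$, we can then write $\alpha=\pi\gamma$. For $i=2,3$ this gives
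$$\pi \big( \gamma(\tilde{x}_i-\tilde{x}_1)+(\tilde{y}_i-\tilde{y}_1) \big)=0 .$$
By property \ref{cancel}, the expression in brackets lies in $J^{k-1}$.
So $P_1,P_2,P_3$ satisfy \eqref{collinear} over $R_{k-1}$ with the unimodular row $(\gamma,1)$, which is impossible, since $K$ is an arc.
\end{proof}

\subsection{Proofs}
It remains to alternate the two operations, with one squeezing after every $L$ digits, and then to choose $L$.

\begin{thm} \label{construction}
Let $R$ be a finite chain ring of length $k$ with residue field $\F_q$, and let $L \geq 1$ be an integer.
Let $m=\lceil q/2L \rceil$, or let $m=(q-1)/L$ if this is an integer. Then $R^2$ contains an arc of size
\begin{equation} \label{size}
m^{\,k-\lfloor k/(L+1) \rfloor}.
\end{equation}
\end{thm}

\begin{proof}
Let $A_1,\ldots,A_L$ be the arcs of size $m$ from Proposition \ref{digits}, and let $r(j) \in \{0,\ldots,L\}$ be the residue of $j$ modulo $L+1$.
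By induction on $j=1,\ldots,k$ we construct arcs $K_j \subset R_j^2$ such that
\begin{equation} \label{induction}
|K_j|=m^{\,j-\lfloor j/(L+1) \rfloor} \qquad \mbox{and} \qquad D(K_j) \subset \{0\} \cup \bigcup_{i=1}^{r(j)} D(A_i).
\end{equation}
For $j=1$ take $K_1=A_1$. Let $j \geq 2$. We apply the two operations over the ring $R_j$.

If $r(j) \neq 0$, then $r(j-1)=r(j)-1$. The set $D(A_{r(j)})$ does not contain $0$ and is disjoint from the other sets $D(A_i)$, so it is disjoint from $D(K_{j-1})$.
By Lemma \ref{substitution}, $K_j=A_{r(j)}*K_{j-1}$ is an arc which satisfies \eqref{induction}.

If $r(j)=0$, we use that $D(K_{j-1}) \subset \{0\} \cup \F_q^*$ does not contain $\infty$.
By Lemma \ref{squeezing}, $K_j=\sigma(K_{j-1})$ is an arc which satisfies \eqref{induction}.

The arc $K_k$ has the required size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{upper}.
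For $L=k$ the exponent in \eqref{size} is $k$. This gives the lower bound $(q/2k)^k$, and also $\left(\frac{q-1}{k}\right)^k$ when $k$ divides $q-1$.

The remaining lower bound is less than $1$ for $q=2$. For $q \geq 3$ take $L=\lfloor \log q \rfloor \geq 1$ and $m=\lceil q/2L \rceil$.
The exponent in \eqref{size} is at least $\frac{kL}{L+1}$. Since $L+1>\log q$, we have $q^{1/(L+1)}<e$, and hence
$$m^{\frac{L}{L+1}} \geq \left(\frac{q}{2L}\right)^{\frac{L}{L+1}} \geq \frac{q}{2L \cdot q^{1/(L+1)}} \geq \frac{q}{2e\log q}.$$
Raising this to the power $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
Let $R=\Z/n\Z$. By Lemma \ref{direction} (1), each cyclic subgroup of $R^2$ is annihilated by a unimodular row, so each of its cosets is contained in a line.
Hence $T(n)$ is at least the size of any arc in $R^2$, and the arcs used in the proof of Theorem \ref{main} give the lower bound.
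For the upper bound, cover $R^2$ by the $n$ cosets of $R \times \{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strip}]
Choose $q_0$ such that $\frac{q}{2e\log q} \geq q^{1/(1+\epsilon)}$ for all $q \geq q_0$, and put $k=\lceil (1+\epsilon)\log n/\log q \rceil$.
Let $\pi$ be a uniformizer of $\mathcal{O}$, so that $R=\mathcal{O}/\pi^k\mathcal{O}$ is a chain ring of length $k$.
As in the proof of Theorem \ref{main}, $R^2$ contains an arc with at least $q^{k/(1+\epsilon)} \geq n$ points. Lift $n$ of them to $\mathcal{O}^2$.
If three of the lifts were in a strip of width $q^{-k}$, their images in $R^2$ would satisfy \eqref{collinear}, which is impossible.
Finally, $q^{-k} \geq q^{-1}n^{-1-\epsilon}$.
\end{proof}

\begin{rem}
For a fixed local field, Theorem \ref{main} places the exponent $\log m_2(R)/\log |R|$ of the rings $R=\mathcal{O}/\pi^k\mathcal{O}$
between $1-\frac{\log(2e\log q)}{\log q}$ and $1+o(1)$. We do not know whether it tends to $1$ as $k \rightarrow \infty$.
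\end{rem}

\end{document}
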